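\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{On the Universality of Polynomials in Bi-Free Pairs of Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

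\begin{document}

\begin{abstract}
We show that, in three precise senses, computability is the only restriction on polynomials with rational complex coefficients in two $*$-bi-free Gaussian pairs of operators. The self-adjoint operators that can be linearized by such polynomials are exactly the computable ones. The masses of the atoms of their distributions are exactly the right-computable numbers in $[0,1]$. The sets of parameters at which a linear pencil of such polynomials has no spectral gap at zero are exactly the effectively closed sets. It is moreover shown that, for polynomials in two $*$-bi-free bi-Haar unitary pairs, no algorithm detects atoms or approximates their masses.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the theory of free probability, the distribution of a polynomial in free variables is governed by a finite system of equations. One first \emph{linearizes} the polynomial, that is, describes it by linear equations with auxiliary unknowns, and then applies operator-valued free convolution. It is due to this procedure that free probability yields exact descriptions of spectra, and not only formulas for moments.

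In \cite{BMS}, linearization was combined with analytic subordination to determine the distribution of an arbitrary self-adjoint polynomial in free variables, and in \cite{HMS} the method was extended to non-commutative rational functions. For free semicircular operators or Haar unitaries these functions form a skew field \cite{Linnell,MSY}, so that solving linear systems never leads outside of them. The resulting distributions are very rigid. In \cite{ShSk}, a self-adjoint $k\times k$ matrix of polynomials in free semicircular operators was shown to have an algebraic Cauchy transform and atoms whose masses are multiples of $1/k$. Norms are given by finite-dimensional variational formulas \cite{Lehner}, and spectra of non-self-adjoint polynomials were recently computed in \cite{Miyagawa}.

Bi-free probability, introduced in \cite{V1} and given its combinatorial form in \cite{CNS}, treats left and right operators on a free product space together. A large part of the free theory has been carried over to it. There are partial R-transforms \cite{V2,Skoufranis}, and subordination was used in \cite{BBGS} to study bi-free additive convolutions and their atoms. Bi-R-diagonal pairs were proposed in \cite{Skoufranis}, and in \cite{Katsimpas} their sums, products and powers were shown to behave like those of R-diagonal operators. The analytic results just mentioned concern moments in which all left operators precede all right operators. They leave open the counterpart of the problem solved in \cite{BMS,ShSk}: to describe the distributions and spectra of polynomials that mix the two faces, and to identify the operators that linearization produces from them.

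This paper addresses that problem for the two basic examples of $*$-bi-free bi-R-diagonal pairs. The first consists of the pairs $(l_1,r_1)$ and $(l_2,r_2)$ of left and right creation operators, from which the bi-free central limit distributions are built. For polynomials in these pairs with coefficients in $\Q(i)$ we obtain three complete characterizations. Theorem \ref{thm:subspaces} identifies the closed subspaces that can be defined by finite linear systems. It implies that a bounded self-adjoint operator has a linearization if and only if it is computable, and that every computable joint $*$-distribution is realized by linearizable operators (Corollaries \ref{cor:operators} and \ref{cor:distributions}). Theorem \ref{thm:atoms} states that a number in $[0,1]$ is the mass of an atom of a self-adjoint polynomial if and only if it is the infimum of a computable sequence of rationals. Theorem \ref{thm:gaps} states that a subset of $\R^d$ is the set of parameters at which a self-adjoint pencil $P_0+t_1P_1+\dots+t_dP_d$ fails to be invertible if and only if it is effectively closed. Thus an atom can have transcendental or even non-computable mass, and a spectral gap can close precisely on the Mandelbrot set.

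The second example consists of the bi-Haar unitary pairs given by the left and right regular representations of the free group on two generators. Here the faces commute and the state is a faithful trace on each of them. We do not obtain a complete characterization in this case, but Theorem \ref{thm:haar} shows that the presence of an atom is undecidable and that its mass cannot be approximated by any algorithm.

Theorem \ref{thm:subspaces} is in the spirit of the theorems of Higman \cite{Higman} and Matiyasevich \cite{Mat}, in which finitely many equations with auxiliary unknowns capture all recursively enumerable objects. The class of numbers in Theorem \ref{thm:atoms} also appears in the description of entropies of subshifts of finite type \cite{HM}. The idea of encoding machines in operators is well established. The closest work is that of Grabowski \cite{G1,G2}, who used Turing machines to study kernels of group ring elements over products of lamplighter groups. Reversible Turing machines were realized by prefix substitutions on pairs of words in \cite{BB}, and undecidable spectral gaps and phase diagrams of spin systems were constructed in \cite{CPW,BCW}. The computability of universal $\mathrm{C}^*$-norms was studied in \cite{FNT}, while positivity in all representations of a tensor product of free algebras was shown to be undecidable in \cite{MSZ}. Our characterizations rest on two further observations. The non-commutation of the two faces allows a machine to locate the end of a word that carries no end marker (Proposition \ref{prop:program}), and linearizations can be chosen to be multiples of isometries (Proposition \ref{prop:isometric}).

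In Section \ref{sec:prelim} we fix notation and prove the auxiliary results on linearizations and norms. Section \ref{sec:machines} explains how computations are carried out by left and right creation operators. Section \ref{sec:linear} contains the characterization of linearizable subspaces and operators, while Section \ref{sec:distributions} is devoted to atoms and spectral gaps.

\section{Preliminaries and Notation}\label{sec:prelim}

We refer to \cite[Section 2]{Katsimpas} for bi-free independence, bi-free cumulants and bi-R-diagonal pairs. All arguments below take place in concrete models and do not require the cumulant machinery.

\subsection{Bi-Free Gaussian Pairs}

Let $W$ be the set of finite words in the letters $1$ and $2$, and let $|w|$ denote the length of $w\in W$. The full Fock space over $\C^2$ is $\F=\ell_2(W)$, with orthonormal basis $(\delta_w)_{w\in W}$, vacuum vector $\Omega=\delta_\emptyset$ and vacuum state $\varphi(T)=\langle T\Omega,\Omega\rangle$. For $v\in W$ we define isometries by
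\[
l_v\delta_w=\delta_{vw}\quad\text{and}\quad r_v\delta_w=\delta_{wv}.
\]
These are products of the left and right creation operators $l_1,l_2,r_1,r_2$. If $p$ is the projection onto $\C\Omega$, then for $a,b\in\{1,2\}$ we have
\begin{equation}\label{eq:relations}
\begin{gathered}
l_a^*l_b=r_a^*r_b=\delta_{a,b}1,\qquad 1-l_1l_1^*-l_2l_2^*=1-r_1r_1^*-r_2r_2^*=p,\\
[l_a,r_b]=0,\qquad [l_a^*,r_b]=\delta_{a,b}\,p.
\end{gathered}
\end{equation}

The pairs $(l_1,r_1)$ and $(l_2,r_2)$ are $*$-bi-free, and their bi-free $*$-cumulants vanish in all orders other than two (see \cite[Section 7]{V1}). Their real and imaginary parts are semicircular and have a bi-free central limit distribution, so we call them the \emph{Gaussian pairs}. Each non-zero cumulant has one $*$-term and one non-$*$-term, hence both pairs are bi-R-diagonal. Since $\Omega$ is cyclic, norms and spectra on $\F$ are determined by the joint $*$-distribution.

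\begin{notation}
We denote by $\Pol$ the unital $*$-algebra over $\Q(i)$ generated by $l_1,l_2,r_1,r_2$. Matrices over $\Pol$ may be rectangular and are viewed as operators $\F^k\to\F^m$. The distribution of a self-adjoint operator $P$ is denoted by $\mu_P$.
\end{notation}

The next lemma allows us to pass from matrices to scalar polynomials.

\begin{lemma}\label{lem:scalar}
For every $k\geq1$ there is a $1\times k$ matrix $J$ over $\Pol$ with the following property. If $H\in\mathcal{M}_k(\Pol)$ is self-adjoint and $P=JHJ^*+1-JJ^*$, then $\mu_P$ is the spectral measure of $H$ at the vector $(\Omega,0,\dots,0)$, and $P$ is invertible if and only if $H$ is invertible.
\end{lemma}

\begin{proof}
The isometries $l_{1^j2}$, $1\leq j\leq k$, have orthogonal ranges. The operator
\[
U=1-p-l_{12}\,p\,l_{12}^*+l_{12}\,p+p\,l_{12}^*\in\Pol
\]
is the unitary that exchanges $\Omega$ and $\delta_{12}$. Hence $J=U\,[\,l_{12}\ l_{112}\ \cdots\ l_{1^k2}\,]$ is an isometry that maps $(\Omega,0,\dots,0)$ to $\Omega$, and both claims follow.
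\end{proof}

\subsection{Computability}

We use the standard notions of computable analysis (see \cite{PR}). A vector in $\F^k$ is \emph{rational} if it is finitely supported with coordinates in $\Q(i)$. Such a vector is a finite object, and a matrix over $\Pol$ maps it to a rational vector that can be calculated exactly.

\begin{definition}\leavevmode
\begin{enumerate}[(i)]
\item A sequence $(y_n)$ in $\F^k$ is \emph{computable} if an algorithm produces, from $n$ and $s$, a rational vector within distance $2^{-s}$ of $y_n$.
\item A bounded operator $T$ on $\F$ is \emph{computable} if the family $(T\delta_w)_{w\in W}$ is computable.
\item A real number is \emph{right-computable} if it is the infimum of a sequence of rationals listed by an algorithm.
\item A set $Z\subseteq\R^d$ is \emph{effectively closed} if its complement is the union of a recursively enumerable family of open balls with rational centres and radii.
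\end{enumerate}
\end{definition}

\subsection{Elementary Operators and Isometric Linearizations}

A square matrix over $\Pol$ will be called a \emph{sum of squares} if it equals $Q^*Q$ for some rectangular matrix $Q$ over $\Pol$. Sums of squares are closed under addition and under multiplication by non-negative rationals, as every such rational is a sum of squares of rationals.

\begin{lemma}\label{lem:archimedean}
For every matrix $B$ over $\Pol$ there is an integer $c\geq1$ such that $c-B^*B$ is a sum of squares.
\end{lemma}

\begin{proof}
If $B$ is a partial isometry, then $1-B^*B$ is a projection. This covers matrices whose only non-zero entry is $1$, a generator or the adjoint of a generator. The property clearly passes to scalar multiples. It passes to products and sums by the identities
\begin{align*}
c_1c_2-(B_1B_2)^*(B_1B_2)&=c_1(c_2-B_2^*B_2)+B_2^*(c_1-B_1^*B_1)B_2,\\
2c_1+2c_2-(B_1+B_2)^*(B_1+B_2)&=2(c_1-B_1^*B_1)+2(c_2-B_2^*B_2)+(B_1-B_2)^*(B_1-B_2).\qedhere
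\end{align*}
\end{proof}

\begin{definition}
A square matrix $S$ over $\Pol$ is \emph{small} if $1-4S^*S$ and $1-4SS^*$ are sums of squares. An operator $\F^k\to\F^m$ is \emph{elementary} if it is a finite product of matrices over $\Pol$ and operators $(1-S)^{-1}$ with $S$ small.
\end{definition}

A small matrix has norm at most $1/2$, so $(1-S)^{-1}$ is given by its Neumann series. By Lemma \ref{lem:archimedean}, if $S$ is any square matrix over $\Pol$, then $\eps S$ is small for all sufficiently small rational $\eps>0$. Products and adjoints of elementary operators are elementary.

It is classical that such operators can be written in the form $CE^{-1}B$ (see \cite{HMS}). In order to prescribe the mass of an atom, we will also need to know the exact norm of the auxiliary vector $E^{-1}B\xi$.

\begin{proposition}\label{prop:isometric}
If $T$ is elementary, then there are matrices $B,C,E$ over $\Pol$, with $E$ square and invertible as an operator, and an integer $c\geq1$ such that
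\[
T=CE^{-1}B\quad\text{and}\quad\|E^{-1}B\xi\|^2=c\|\xi\|^2\ \text{ for all }\xi.
\]
\end{proposition}

\begin{proof}
If $T$ is a matrix over $\Pol$, use Lemma \ref{lem:archimedean} to write $T^*T+Q^*Q=c$. Then take $E=1$, $B\xi=(T\xi,Q\xi)$ and $C=[\,1\ \ 0\,]$.

If $T=(1-S)^{-1}$ with $S$ small, then
\[
4(1-S)^*(1-S)-1=2(1-2S)^*(1-2S)+(1-4S^*S)=Q^*Q
\]
for some $Q$. Hence $4\|\xi\|^2=\|T\xi\|^2+\|QT\xi\|^2$, and we take
\[
E=\begin{bmatrix}1-S&0\\-Q&1\end{bmatrix},\quad B=\begin{bmatrix}1\\0\end{bmatrix},\quad C=\begin{bmatrix}1&0\end{bmatrix},\quad c=4.
\]

Finally, suppose that $T=T_2T_1$, where the conclusion holds for $T_j$ with data $B_j,C_j,E_j,c_j$. Write $C_1^*C_1+Q^*Q=c'$ and consider the system
\[
E_1\zeta_1=B_1\xi,\qquad E_2\zeta_2=B_2C_1\zeta_1,\qquad \eta_j=Q\zeta_1\quad(1\leq j\leq c_2).
\]
It has the form $E\zeta=B\xi$, where $\zeta=(\zeta_1,\zeta_2,\eta_1,\dots,\eta_{c_2})$ and $E$ is block triangular with invertible diagonal blocks. Its solution satisfies $C_2\zeta_2=T\xi$ and
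\[
\|\zeta\|^2=\|\zeta_1\|^2+c_2\|C_1\zeta_1\|^2+c_2\|Q\zeta_1\|^2=(1+c_2c')\,c_1\|\xi\|^2.\qedhere
\]
\end{proof}

We close this section by showing that strict upper bounds for norms can be certified. The use of sums of squares for this purpose follows \cite[Section 2]{FNT}.

\begin{lemma}\label{lem:norm}
The set of pairs $(X,c)$, where $X$ is a $*$-polynomial over $\Q(i)$ in $l_1,l_2,r_1,r_2$ and $c$ is a rational with $\|X\|^2<c$, is recursively enumerable.
\end{lemma}

\begin{proof}
Let $\mathfrak{A}$ be the universal unital $\mathrm{C}^*$-algebra with the relations \eqref{eq:relations}. We first check that its representation on $\F$ is faithful. In $\mathfrak A$ we have $pr_b=0$ and $l_a^*p=0$, so
\[
r_bp=(p+l_1l_1^*+l_2l_2^*)r_bp=l_bp,
\]
and therefore $r_vp=l_vp$ for all $v\in W$. It follows that the ideal generated by $p$ is the closed span of the matrix units $l_v\,p\,l_w^*$, and it is mapped isomorphically onto the compact operators. The quotient by this ideal is generated by two commuting copies of the Cuntz algebra $\mathcal{O}_2$. As $\mathcal O_2$ is simple and nuclear \cite{Cuntz}, the quotient is the simple algebra $\mathcal{O}_2\otimes\mathcal{O}_2$. Its unital map to the Calkin algebra is thus injective, which proves faithfulness.

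Now let $\Pol_0$ be the abstract $*$-algebra over $\Q(i)$ presented by \eqref{eq:relations}. For self-adjoint $h\in\Pol_0$, let $\gamma(h)$ be the infimum of the rationals $c$ for which $c-h$ is a sum of squares in $\Pol_0$. These rationals can be enumerated by listing all consequences of the relations. It therefore suffices to prove that $\gamma(X^*X)=\|X\|^2$, and the inequality $\gamma(X^*X)\geq\|X\|^2$ is clear.

The proof of Lemma \ref{lem:archimedean} is valid in $\Pol_0$, so $\gamma$ is a finite sublinear functional. The Hahn--Banach theorem gives a real-valued $\Q$-linear functional $\psi\leq\gamma$ with $\psi(X^*X)=\gamma(X^*X)$. This functional is unital and non-negative on sums of squares. Its GNS construction produces bounded operators satisfying \eqref{eq:relations}, hence $\gamma(X^*X)\leq\|X\|_{\mathfrak A}^2=\|X\|^2$.
\end{proof}

\section{Computations Involving Gaussian Pairs}\label{sec:machines}

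Left operators alone can only modify the beginning of a word. When right operators are also present, a letter written at one end can later be read at the other. We begin with an example of the effect this has on spectra.

\begin{example}
Let $t_0t_1t_2\ldots=12212112\ldots$ be the Thue--Morse sequence, so that $t_{2n}t_{2n+1}$ equals $12$ if $t_n=1$ and $21$ if $t_n=2$. Put $S=r_{12}l_1^*+r_{21}l_2^*$ and $w_n=t_nt_{n+1}\cdots t_{2n-1}$ for $n\geq1$. Then
\[
S\delta_{w_n}=\delta_{w_{n+1}},\qquad S^*\delta_{w_{n+1}}=\delta_{w_n},\qquad S^*\delta_{w_1}=0.
\]
On the closed span of these vectors, the cubic polynomial $S+S^*+l_1l_1^*$ is the half-line Schr\"odinger operator with the Thue--Morse potential. Its essential spectrum there is a Cantor set of Lebesgue measure zero (see \cite{Bellissard}).\qed
\end{example}

\begin{definition}
A \emph{two-ended automaton} has a finite set of states, among them an initial and a final one, and a memory that holds a word in $W$. Each non-final state carries one instruction, of one of the following types:
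\begin{enumerate}[(a)]
\item attach a prescribed letter at a prescribed end of the word and pass to a prescribed state,
\item remove the letter at a prescribed end and pass to a state that depends on this letter.
\end{enumerate}
If an instruction of type (b) meets the empty word, the run fails.
\end{definition}

\begin{lemma}\label{lem:automaton}
Suppose that a two-ended automaton, started on any $w\in W$, reaches its final state after $\tau(w)$ steps with memory $f(w)$. Then there are a rational $\eps\in(0,1)$ and an elementary operator $N$ such that $N\delta_w=\eps^{\tau(w)}\delta_{f(w)}$ for all $w$.
\end{lemma}

\begin{proof}
Let $S$ be the matrix indexed by the states whose $(q',q)$-entry is the sum of those operators among $l_a,r_a,l_a^*,r_a^*$ that implement a transition from $q$ to $q'$. The column of the final state is zero. Then $S$ maps the basis vector of each configuration of a run to that of the next one, and it annihilates final configurations. Choose $\eps$ such that $\eps S$ is small, and let $N$ be the entry of $(1-\eps S)^{-1}=\sum_{n\geq0}\eps^nS^n$ in the final row and the initial column.
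\end{proof}

The input of such an automaton is an arbitrary word, so no pattern of letters is available to mark where it ends. The proof of the next proposition overcomes this by attaching two different letters in turn at the right end and checking whether the change is visible from the left.

\begin{proposition}\label{prop:program}
Let $\Lambda\subseteq W$ be decidable and let $g:W\to W$ be computable. For $w\in W$ write $w=vu$, where $v$ is the shortest prefix of $w$ that lies in $\Lambda$, or $v=w$ if there is no such prefix. Then there are a rational $\eps\in(0,1)$, integers $\tau(v)\geq|v|$ depending only on $v$, and an elementary operator $N$ such that
\[
N\delta_w=\eps^{\tau(v)}\delta_{g(v)u}\quad\text{for all }w\in W.
\]
\end{proposition}

\begin{proof}
For a word $\alpha=\alpha_1\cdots\alpha_k$, put
\[
\langle\alpha|=1\alpha_1\,1\alpha_2\cdots1\alpha_k\,2\quad\text{and}\quad|\alpha\rangle=2\,\alpha_k1\cdots\alpha_21\,\alpha_11.
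\]
If the memory has the form $\langle\alpha|\,u\,|\beta\rangle$, an automaton can use $\alpha$ and $\beta$ as two stacks without touching $u$. Indeed, the outermost letter on either side is $2$ exactly when the corresponding stack is empty. An empty stack is created or deleted by attaching or removing the letter $2$. We describe three subroutines that act on a memory of the form $\langle\alpha|\,u$.

\emph{Computing.} For any computable $h:W\to W$, the automaton can pass to $\langle h(\alpha)|\,u$. It creates a right stack, uses the two stacks to simulate the two halves of the tape of a Turing machine \cite[Section 7.8]{HU}, and then empties and deletes the right stack. The run does not depend on $u$.

\emph{Reading.} For $a=1$ and then for $a=2$, the automaton performs the following pass. It attaches $a$ on the right, creates a right stack, moves $\alpha$ to it letter by letter, and deletes the empty left stack. The memory is now $u\,a\,|\alpha'\rangle$, where $\alpha'$ is the reverse of $\alpha$. The automaton removes the leftmost letter $b_a$, records it in its state and puts it back. It then undoes the previous steps and returns to $\langle\alpha|\,u$.

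If $u$ is empty, then $b_1=1$ and $b_2=2$. Otherwise $b_1=b_2$ is the first letter of $u$, and a third pass in which this letter is not put back removes it from $u$. Thus the automaton either learns that $u$ is empty, or removes and learns its first letter. The run depends only on $\alpha$ and on this outcome.

\emph{Releasing.} The automaton can pass to $\alpha u$. It moves $\alpha$ to a new right stack, deletes the left stack, moves the letters of $\alpha$ back to the left end without encoding them, and deletes the right stack. The run does not depend on $u$.

On input $w$, the main program creates an empty left stack and then repeats the following step. With memory $\langle\alpha|\,u$, it decides whether $\alpha\in\Lambda$, and if so it leaves the loop. If not, it calls the reading subroutine. It leaves the loop if $u$ is empty, and otherwise it appends the letter just read to $\alpha$. When the loop ends we have $\alpha=v$. The program then replaces $v$ by $g(v)$ and releases it. The instructions executed depend only on $v$ and there are at least $|v|$ of them, so Lemma \ref{lem:automaton} applies.
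\end{proof}

We next produce linear combinations of basis vectors. Adding several operators of the above kind would weight the terms by different running times. To avoid this, we first compute a list of all the terms and then extract each of them in the same number of steps.

\begin{proposition}\label{prop:columns}
Let $(f_w)_{w\in W}$ be rational vectors in $\F^k$ such that $f_w$ is produced from $w$ by an algorithm. Then there are an elementary operator $K:\F\to\F^k$ and numbers $c_w>0$ such that $K\delta_w=c_wf_w$ for all $w$. In particular,
\[
\ker K^*=\{f_w:w\in W\}^\perp.
\]
\end{proposition}

\begin{proof}
Let $Y:\F\to\F^k$ be the column with entries $Y_j=\sum_{n=0}^3i^n\,l_{1^{4j+n}2}^*$, $1\leq j\leq k$. Every basis vector of $\F^k$, multiplied by any of $\pm1,\pm i$, is the image under $Y$ of a basis vector of $\F$. After clearing denominators, we can therefore compute from $w$ a list of words $w_1,\dots,w_s$, possibly empty and with repetitions allowed, such that $Y(\delta_{w_1}+\dots+\delta_{w_s})$ is a positive multiple of $f_w$.

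For $v=a_1\cdots a_n$ put $\widehat v=1a_1\cdots1a_n$, and define
\[
g(w)=21\ \widehat{w_1}\ 21\ \widehat{w_2}\ \cdots\ 21\ \widehat{w_s}\ 21\ 22.
\]
We view $g(w)$ as a sequence of $m$ blocks of length two. The blocks $21$ are separators and the block $22$ occurs only at the end. Proposition \ref{prop:program} with $\Lambda=\emptyset$ gives an elementary $N$ such that $N\delta_w$ is a positive multiple of $\delta_{g(w)}$.

Put $D=l_{11}^*+l_{12}^*+l_{21}^*$ and $D'=r_1l_{11}^*+r_2l_{12}^*$. For a sufficiently small rational $\eps>0$, the operator
\[
G=l_{22}^*(1-\eps D)^{-1}\,l_{21}^*(1-\eps D')^{-1}\,l_{21}^*(1-\eps D)^{-1}
\]
is elementary. Expanding the Neumann series expresses $G\delta_{g(w)}$ as the sum of the terms
\[
\eps^{n_1+n_2+n_3}\,l_{22}^*D^{n_3}\,l_{21}^*(D')^{n_2}\,l_{21}^*D^{n_1}\delta_{g(w)}.
\]
Each factor removes one block from the left, and only $l_{22}^*$ can remove the block $22$. Hence the letters that $D'$ attaches on the right are never read. A term is non-zero exactly when the two factors $l_{21}^*$ remove the separators on either side of some $\widehat{w_j}$ and $n_1+n_2+n_3+3=m$. In that case it equals $\eps^{m-3}\delta_{w_j}$. Thus $G\delta_{g(w)}=\eps^{m-3}\sum_j\delta_{w_j}$, and $K=YGN$ has the required property.
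\end{proof}

\section{Linearizable Subspaces and Operators}\label{sec:linear}

In this section we determine what can be defined by finitely many linear equations with coefficients in $\Pol$.

\begin{definition}\label{def:linearizable}
A subspace $V\subseteq\F^k$ is \emph{linearizable} if there are $m\geq0$ and a matrix $A$ over $\Pol$ with $k+m$ columns such that
\[
V=\{\xi\in\F^k: A(\xi,\zeta)=0\text{ for some }\zeta\in\F^m\}.
\]
A bounded operator on $\F$ is \emph{linearizable} if its graph is linearizable.
\end{definition}

By adding unknowns, one can always arrange that the entries of $A$ have degree at most one in the generators and their adjoints. An operator $CE^{-1}B$ is linearizable through the system $E\zeta=B\xi$, $\eta=C\zeta$. The definition is wider than this example, because no block of $A$ is required to have a bounded inverse.

\begin{theorem}\label{thm:subspaces}
For a closed subspace $V\subseteq\F^k$ the following are equivalent:
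\begin{enumerate}[(i)]
\item $V$ is linearizable,
\item $V^\perp$ contains a computable dense sequence,
\item $V^\perp$ is the closed linear span of a computable sequence.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(ii)\Rightarrow(iii)$ is trivial. For $(iii)\Rightarrow(i)$, let $(y_n)$ be a computable sequence with closed span $V^\perp$, and compute rational vectors $y_{n,s}$ with $\|y_n-y_{n,s}\|\leq2^{-n-s}$. Identify $W$ with $\N^2$ by a computable bijection and put
\[
V'=\{(\xi,\eta)\in\F^k\oplus\F:\eta(n,s)=\langle\xi,y_{n,s}\rangle\text{ for all }n,s\}.
\]
If $\xi\in V$, then $|\langle\xi,y_{n,s}\rangle|\leq2^{-n-s}\|\xi\|$, so these numbers are the coordinates of a vector $\eta\in\F$. Conversely, if $(\xi,\eta)\in V'$, then $\langle\xi,y_n\rangle=\lim_s\eta(n,s)=0$ for every $n$, because $\eta$ is square summable. Thus $V$ is the projection of $V'$ to $\F^k$.

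The space $V'$ is the orthogonal complement of the rational vectors $(-y_{n,s},\delta_{(n,s)})$. By Proposition \ref{prop:columns} it is the kernel of an elementary operator, which we write as $CE^{-1}B$ using Proposition \ref{prop:isometric}. Hence $\xi\in V$ if and only if there are $\eta$ and $\zeta$ with $E\zeta=B(\xi,\eta)$ and $C\zeta=0$.

For $(i)\Rightarrow(ii)$, let $A$ be as in Definition \ref{def:linearizable}. Since $V$ is closed, the open mapping theorem gives an integer $c\geq 1$ such that every $\xi\in V$ lifts to a vector $(\xi,\zeta)\in\ker A$ of norm at most $c\|\xi\|$. For $y\in\F^k$, let $q(y)$ be the norm of the projection of $(y,0)$ onto $\ker A$. On the one hand,
\[
q(y)=\sup\{|\langle y,\xi\rangle|:(\xi,\zeta)\in\ker A,\ \|(\xi,\zeta)\|\leq1\},
\]
which implies
\begin{equation}\label{eq:distance}
q(y)\leq\dist(y,V^\perp)\leq c\,q(y).
\end{equation}
On the other hand, $q(y)$ is the infimum of $\|(y,0)-A^*\theta\|$ over all rational vectors $\theta$. We can therefore enumerate the pairs $(y,\eps)$, with $y$ and $\eps>0$ rational, for which $q(y)<\eps$.

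Given such a pair, we construct rational vectors $z_0=y,z_1,z_2,\dots$ with
\[
q(z_s)<2^{-s}\eps\quad\text{and}\quad\|z_{s+1}-z_s\|<c\,2^{-s}\eps.
\]
Suppose that $z_s$ has been found. By \eqref{eq:distance}, every rational vector sufficiently close to the projection of $z_s$ onto $V^\perp$ is a valid choice of $z_{s+1}$, so an exhaustive search finds one. The limit of $(z_s)$ belongs to $V^\perp$, lies within $2c\eps$ of $y$, and is computable uniformly in $(y,\eps)$. Finally, every vector of $V^\perp$ is at distance less than $\eps$ from some rational $y$, and this $y$ satisfies $q(y)<\eps$. The limits are therefore dense in $V^\perp$.
\end{proof}

\begin{corollary}\label{cor:operators}
A bounded operator $T$ on $\F$ is linearizable if and only if $T^*$ is computable. In particular, a bounded self-adjoint operator is linearizable if and only if it is computable.
\end{corollary}

\begin{proof}
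The orthogonal complement of the graph of $T$ is $\{(-T^*\eta,\eta):\eta\in\F\}$. If $T^*$ is computable, this is the closed span of the computable family $(-T^*\delta_w,\delta_w)$. Conversely, suppose that it contains a computable dense sequence. Given $w$ and $\eps$, we search this sequence for a vector whose second component is at distance less than $\eps$ from $\delta_w$. Its first component is then within $\|T\|\eps$ of $-T^*\delta_w$.
\end{proof}

The next corollary applies, for instance, to every bi-R-diagonal pair with computable bi-free $*$-cumulants, and to the generators of the reduced $\mathrm{C}^*$-algebra of any finitely generated group with solvable word problem.

\begin{corollary}\label{cor:distributions}
For elements $a_1,\dots,a_n$ of a $\mathrm{C}^*$-probability space the following are equivalent:
\begin{enumerate}[(i)]
\item an algorithm computes their joint $*$-moments to any given precision,
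\item their joint $*$-distribution is that of operators $T_1,\dots,T_n$ in $(\mathcal B(\F),\varphi)$ such that all $T_j$ and $T_j^*$ are linearizable.
\end{enumerate}
\end{corollary}

\begin{proof}
If $(ii)$ holds, then all $T_j$ and $T_j^*$ are computable by Corollary \ref{cor:operators}, which gives $(i)$.

Assume $(i)$. Let $\mathcal H$ be the direct sum of the GNS space of $\mathrm{C}^*(1,a_1,\dots,a_n)$ and a copy of $\ell_2(\N)$ on which each $a_j$ acts as zero. It is spanned by the $*$-monomials applied to the cyclic vector together with the standard basis of $\ell_2(\N)$, and the inner products of these vectors are computable. List them so that the cyclic vector comes first and each occurs infinitely often.

Keep the first vector. At stage $s$, compute to within $2^{-s}$ the distance from the current vector to the span of those already kept, and keep it if the computed value exceeds $2^{-s}$. The kept vectors are linearly independent and have dense span. The Gram--Schmidt process turns them into an orthonormal basis $(e_m)$ that starts with the cyclic vector. The numbers $\langle a_je_m,e_{m'}\rangle$, $\|a_je_m\|$ and $\|a_j^*e_m\|$ are uniformly computable, so Parseval's identity shows that $a_j$ and $a_j^*$ are computable in this basis. It remains to identify $(e_m)$ with $(\delta_w)$, matching the cyclic vector with $\Omega$, and to apply Corollary \ref{cor:operators}.
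\end{proof}

\section{Distributions and Spectra of Polynomials in Bi-Free Pairs}\label{sec:distributions}

We now turn from operators defined by linear systems to the polynomials themselves.

\subsection{Atoms}

\begin{theorem}\label{thm:atoms}
For $\alpha\in[0,1]$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\alpha=\mu_P(\{0\})$ for some positive $P\in\Pol$,
\item $\alpha=\mu_P(\{x\})$ for some self-adjoint $P\in\Pol$ and some $x\in\R$,
\item $\alpha$ is right-computable.
\end{enumerate}
\end{theorem}

\begin{proof}
All three statements hold for $\alpha=0$ and $\alpha=1$, with $P=1$ and $P=0$ respectively, so let $0<\alpha<1$. The implication $(i)\Rightarrow(ii)$ is trivial.

Assume $(ii)$. Choose a compact interval $I$ with rational endpoints such that $x\in I$ and $\mu_P(I\setminus\{x\})<\alpha$. If $I_{n,1},\dots,I_{n,2^n}$ are the closed intervals obtained by dividing $I$ into $2^n$ equal parts, then
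\[
\alpha=\inf_n\max_j\mu_P(I_{n,j})=\inf_{n,m}\max_j\int\max\{0,1-m\dist(t,I_{n,j})\}\,d\mu_P(t).
\]
The measure $\mu_P$ has compact support and computable moments. By polynomial approximation, the integrals are computable uniformly in $n,m,j$, and $(iii)$ follows.

Now assume $(iii)$. Fix a rational $\kappa>0$ such that $\beta=(1+\kappa)\alpha<1$. As $\beta$ is right-computable, the positive number $\beta^{-1}-1$ is the limit of a strictly increasing computable sequence of rationals that starts at $0$. Writing each increment as a finite sum of unit fractions, we obtain a computable sequence of positive integers $(m_n)$ with
\[
1+\sum_n\frac1{m_n}=\frac1\beta.
\]
Compute pairwise disjoint sets $W_n$ of non-empty words with $|W_n|=m_n$, and let $V\subseteq\F$ be the orthogonal complement of the rational vectors $\Omega+\sum_{w\in W_n}\delta_w$. A vector $\xi$ with $\langle\xi,\Omega\rangle=1$ lies in $V$ exactly when its coordinates sum to $-1$ over each $W_n$. Its norm is smallest when it equals $-1/m_n$ on $W_n$ and vanishes on the remaining non-empty words. Thus
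\begin{equation}\label{eq:minimum}
\min\{\|\xi\|^2:\xi\in V,\ \langle\xi,\Omega\rangle=1\}=1/\beta.
\end{equation}

By Propositions \ref{prop:columns} and \ref{prop:isometric}, we have $V=\ker(CE^{-1}B)$, where $\|E^{-1}B\xi\|^2=c\|\xi\|^2$ for all $\xi$. Choose positive integers $s,q$ with $\kappa/c=s/q^2$, and let $A$ be the matrix of the system
\[
qE\zeta_j=B\xi\quad(1\leq j\leq s),\qquad C\zeta_1=0
\]
in the unknowns $(\xi,\zeta_1,\dots,\zeta_s)$. For a given $\xi$, this system is solvable exactly when $\xi\in V$. The solution is then unique and has squared norm
\[
\|\xi\|^2+sq^{-2}c\,\|\xi\|^2=(1+\kappa)\|\xi\|^2.
\]
Put $\omega=(\Omega,0,\dots,0)$. By \eqref{eq:minimum}, the smallest squared norm of a vector in $\ker A$ whose inner product with $\omega$ equals $1$ is $(1+\kappa)/\beta=1/\alpha$. Equivalently, the projection of $\omega$ onto $\ker A=\ker A^*A$ has squared norm $\alpha$. Applying Lemma \ref{lem:scalar} to $H=A^*A$ gives $(i)$.
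\end{proof}

\begin{example}
There is a positive $P\in\Pol$ with $\mu_P(\{0\})=1/\pi$. If $\Sigma\subseteq\{1,2,\dots\}$ is the halting set, there is also one with
\[
\mu_P(\{0\})=1-\sum_{n\in\Sigma}4^{-n}.
\]
For this single polynomial all moments are rational and can be calculated exactly, yet the mass of the atom at $0$ is not a computable number.\qed
\end{example}

\subsection{Spectral Gaps}

A self-adjoint operator is invertible exactly when its spectrum has a gap around zero. Since invertibility is affected by approximate kernels as well as kernels, we will now need to control operators on arbitrarily long words.

\begin{theorem}\label{thm:gaps}
For $d\geq1$ and $Z\subseteq\R^d$ the following are equivalent:
\begin{enumerate}[(i)]
\item there are self-adjoint $P_0,\dots,P_d\in\Pol$ such that
\[
Z=\{t\in\R^d:P_0+t_1P_1+\dots+t_dP_d\text{ is not invertible}\},
\]
\item $Z$ is effectively closed.
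\end{enumerate}
\end{theorem}

\begin{proof}
Assume $(i)$ and denote the pencil by $P(t)$. By Lemma \ref{lem:norm}, we can enumerate the triples $(t,Q,\eps)\in\Q^d\times\Pol\times\Q_{>0}$ such that
\[
\|1-QP(t)\|<\tfrac12\quad\text{and}\quad\eps\sum_{j=1}^d\|QP_j\|<\tfrac12.
\]
For each such triple, the self-adjoint pencil is left invertible, hence invertible, on the open ball of radius $\eps$ about $t$. These balls cover $\R^d\setminus Z$, because $\Pol$ is dense in a $\mathrm{C}^*$-algebra that contains the inverse of $P(t)$ whenever it exists. This proves $(ii)$.

For the converse, assume $(ii)$. We first encode $Z$ in the space $X=\{1,2\}^{\N}$ of infinite words. We say that words $w_n\in W$ converge to $x\in X$ if every prefix of $x$ is eventually a prefix of $w_n$. Every sequence with $|w_n|\to\infty$ has a convergent subsequence, and every $x\in X$ is the limit of its prefixes.

Call a word of length $2d+2$ a \emph{block}, and fix a bijection $e=(e_0,\dots,e_d)$ from the set of blocks onto $\{\pm\frac14,\pm\frac34\}^{d+1}$. If a finite or infinite word $x$ has consecutive complete blocks $x^{(0)},x^{(1)},\dots$, put
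\[
m_j(x)=\sum_k4^{-k}e_j\big(x^{(k)}\big)\qquad(0\leq j\leq d).
\]
The map $m=(m_0,\dots,m_d)$ respects the convergence just described and maps $X$ onto $[-1,1]^{d+1}$. Define
\[
\widetilde Z=\Big\{y\in\R^{d+1}:\max_j|y_j|=1,\text{ and either }y_0=0\text{ or }(y_1/y_0,\dots,y_d/y_0)\in Z\Big\}
\]
and $X_0=\{x\in X:m(x)\in\widetilde Z\}$. A vector $y\in\widetilde Z$ with $y_j=t_jy_0$ for all $j\geq1$ must have $y_0\neq0$. Therefore
\begin{equation}\label{eq:code}
t\in Z\iff\text{there is }x\in X_0\text{ with }m_j(x)=t_jm_0(x)\text{ for }1\leq j\leq d.
\end{equation}

The set $\widetilde Z$ is effectively closed and $m$ is computable from prefixes. Hence there is a recursively enumerable family of words such that $X\setminus X_0$ consists of the infinite words with a prefix in this family. Let $\Lambda$ be the set of $v\in W$ having a prefix that is listed during the first $|v|$ steps of the enumeration. Then $\Lambda$ is decidable, and $x\notin X_0$ if and only if $x$ has a prefix in $\Lambda$.

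Proposition \ref{prop:program}, with $g$ the identity map, gives an elementary operator $N$ with $N\delta_w=\nu(w)\delta_w$, where $\nu(w)=\eps^{\tau(v)}>0$. If $w_n\to x\notin X_0$, then the prefix $v$ of $w_n$ is eventually constant. If $w_n\to x\in X_0$, then its length tends to infinity. Thus $\nu$ extends continuously to $X$, and its zero set is exactly $X_0$.

Next we realize the functions $m_j$. With sums taken over all blocks, put
\[
S=\sum_vr_{v1}l_v^*,\qquad D_j=\sum_ve_j(v)\,l_vl_v^*,\qquad K=\big(1-\tfrac12S\big)^{-1}r_2,\qquad M_j=K^*D_jK.
\]
Since $S^*S=\sum_vl_vl_v^*$, the operator $S$ is a partial isometry. So $\frac12S$ is small and $M_j$ is elementary. Write $\equiv$ for equality modulo compact operators. By \eqref{eq:relations}, left and right operators commute modulo compact operators, whence
\[
S^kr_2\equiv\sum_{v_1,\dots,v_k}r_{2\,v_11\cdots v_k1}\;l_{v_1\cdots v_k}^*.
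\]
None of the words $2\,v_11\cdots v_k1$, $k\geq0$, is a suffix of another: counting from the right, the position of the initial $2$ is occupied by a $1$ in every longer word of this form. The corresponding right isometries therefore have orthogonal ranges, and
\[
M_j\equiv\sum_{k\geq0}4^{-k}\sum_{v_1,\dots,v_k}l_{v_1\cdots v_k}\,D_j\,l_{v_1\cdots v_k}^*.
\]
The right-hand side is the diagonal operator $\delta_w\mapsto m_j(w)\delta_w$.

Let $T(t)$ be the column with entries $M_1-t_1M_0,\dots,M_d-t_dM_0,N$. Modulo compact operators, $T(t)^*T(t)$ is diagonal with entries
\[
h_t(w)=\nu(w)^2+\sum_{j=1}^d\big(m_j(w)-t_jm_0(w)\big)^2.
\]
It is Fredholm if and only if $\liminf_{|w|\to\infty}h_t(w)>0$, that is, if and only if $h_t$ has no zero on $X$. By \eqref{eq:code}, this happens precisely when $t\notin Z$. Moreover, $T(t)$ is injective for every $t$ because $N$ is injective. Hence $T(t)$ is bounded below if and only if $t\notin Z$.

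It remains to pass to polynomials. Apply Proposition \ref{prop:isometric} to $M_0,\dots,M_d,N$ and collect the auxiliary unknowns. This gives $T(t)=C(t)E^{-1}B$, where $C(t)$ is an affine function of $t$ whose coefficients are matrices over $\Pol$. The factorization
\[
A(t):=\begin{bmatrix}-B&E\\0&C(t)\end{bmatrix}=\begin{bmatrix}0&E\\T(t)&C(t)\end{bmatrix}\begin{bmatrix}1&0\\-E^{-1}B&1\end{bmatrix}
\]
shows that $A(t)$ is bounded below if and only if $T(t)$ is. The self-adjoint affine pencil
\[
H(t)=\begin{bmatrix}0&A(t)^*\\A(t)&1\end{bmatrix}
\]
has Schur complement $-A(t)^*A(t)$, so it is invertible if and only if $t\notin Z$. Lemma \ref{lem:scalar} now yields $(i)$.
\end{proof}

\begin{example}
The Mandelbrot set is effectively closed, so it is the set of non-invertibility of a pencil $P_0+t_1P_1+t_2P_2$. If $\Sigma\subseteq\N$ is any recursively enumerable set, then $\N\setminus\Sigma$ is effectively closed in $\R$. There are therefore two fixed self-adjoint polynomials $P_0,P_1$ such that, for $n\in\N$, the operator $P_0+nP_1$ is invertible exactly when $n\in\Sigma$.\qed
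\end{example}

\subsection{Bi-Haar Unitary Pairs}

The faces of the Gaussian pairs do not commute, and the vacuum state is neither faithful nor tracial on them. We finally show that atoms remain undecidable when all of these features are removed.

Let $\mathbb F_2$ be the free group on $a$ and $b$, with identity $e$. Let $\lambda$ and $\rho$ be its left and right regular representations, and consider the vector state of $\delta_e$. The pairs $(\lambda(a),\rho(a^{-1}))$ and $(\lambda(b),\rho(b^{-1}))$ are $*$-bi-free bi-Haar unitary pairs, and in particular they are bi-R-diagonal (see \cite[Section 2.3]{Katsimpas}).

Fix a finite presentation $\Gamma=\langle a,b\mid s_1,\dots,s_n\rangle$ with unsolvable word problem. One exists by the Novikov--Boone theorem and the Higman--Neumann--Neumann embedding theorem (see \cite[Chapter IV]{LS}). The operator $S$ in the next proof is built from the generators of Mihailova's subgroup of $\mathbb F_2\times\mathbb F_2$ \cite{Mihailova}.

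\begin{theorem}\label{thm:haar}
From each $w\in\mathbb F_2\setminus\{e\}$ one can compute a positive $*$-polynomial $P_w$ with rational coefficients in the two bi-Haar unitary pairs such that
\[
\mu_{P_w}(\{0\})=0\ \text{ if $w$ is trivial in $\Gamma$},\qquad\mu_{P_w}(\{0\})>\tfrac1{256}\ \text{ otherwise}.
\]
Consequently, no algorithm decides whether a self-adjoint polynomial in these pairs has an atom at $0$, and none computes the mass of this atom to within $1/512$.
\end{theorem}

\begin{proof}
Let $\pi(g)=\lambda(g)\rho(g)$ be the conjugation representation, and let $M$ be the average of the four unitaries $\pi(a^{\pm1}),\pi(b^{\pm1})$. Non-trivial elements of $\mathbb F_2$ have cyclic centralizers. The restriction of $\pi$ to $\delta_e^\perp$ is thus a direct sum of quasi-regular representations with amenable stabilizers, so it is weakly contained in $\lambda$. By \cite{Kesten}, the norm of $M$ on $\delta_e^\perp$ is at most $\sqrt3/2$.

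Put $M_w=\lambda(w)M\lambda(w)^*$. Then $1-M_w$ has kernel $\C\delta_w$ and range $\delta_w^\perp$. Its inverse on $\delta_w^\perp$ is $\sum_{k\geq0}M_w^k$ and has norm at most $(1-\sqrt3/2)^{-1}<8$.

Let $S$ be one half of the average of the unitaries $\pi(a^{\pm1})$, $\pi(b^{\pm1})$ and $\lambda(s_j^{\pm1})$, $1\leq j\leq n$, and put $\theta=(1-S)^{-1}\delta_e$. The Neumann series shows that $\|\theta\|\leq2$, that $\theta$ has non-negative coordinates and that $\theta(e)\geq1$. The support of $\theta$ is the orbit of $e$ under conjugations and left multiplications by relators, which is the kernel of the quotient map $\mathbb F_2\to\Gamma$. Define
\[
Q_w=(1-M)(1-S)(1-M_w)\quad\text{and}\quad P_w=Q_w^*Q_w.
\]
Since $\ker(1-M)=\C\delta_e$, we have
\[
\ker P_w=\{\zeta:(1-M_w)\zeta\in\C\theta\}.
\]

If $w$ is trivial in $\Gamma$, then $\theta(w)>0$, so $\theta$ is not in the range of $1-M_w$. Hence $\ker P_w=\C\delta_w$, which is orthogonal to $\delta_e$, and $\mu_{P_w}(\{0\})=0$.

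Otherwise $\theta\perp\delta_w$, and the vector $\zeta=\sum_{k\geq0}M_w^k\theta$ belongs to $\ker P_w$ and satisfies $\|\zeta\|<16$. All terms of this series have non-negative coordinates, so $\zeta(e)\geq1$. Therefore
\[
\mu_{P_w}(\{0\})\geq\frac{|\zeta(e)|^2}{\|\zeta\|^2}>\frac1{256}.\qedhere
\]
\end{proof}

\begin{remark}
If only the left operators are used, then a non-zero polynomial has trivial kernel \cite{Linnell}, and the existence of an atom at $0$ is decided by checking whether the polynomial vanishes. The undecidability is thus caused by the interaction of the two faces. We do not know whether a single polynomial in bi-Haar unitary pairs can have an atom of non-computable mass, as happens for the Gaussian pairs by Theorem \ref{thm:atoms}.
\end{remark}

\end{document}
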